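\documentclass[aps,pra,notitlepage,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{exmp}{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\ip}[2]{\langle #1|#2\rangle}
\newcommand{\Qe}{Q_{\rm est}}
\newcommand{\Qp}{Q_{\rm prep}}

\begin{document}

\title{Optimal query complexity of quantum neural networks based on swap test}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A quantum neural network based on swap test passes inner products of quantum states through a nonlinear activation, layer after layer.
The construction of Zhao \emph{et al.} reaches error $\epsilon$ with failure probability $\sigma$ using more than $(p^2/\epsilon)^{2^{K-1}}/\sigma$ queries to the input, for $K$ layers of width $p$.
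In this work, we determine the optimal number of queries.
For all layer widths $p_1,\dots,p_K$ and small $\epsilon$, estimating the output takes $\Theta(S\log(1/\sigma)/\epsilon)$ queries.
Here $S$ is the largest Lipschitz constant of the architecture, and it lies between $\prod_k p_k/2$ and $\prod_k\sqrt{p_k(p_k+1)}/2$.
We also find the optimal cost of preparing the output as a quantum state.
The bounds are tight up to absolute constants.
The algorithm learns the whole first layer, including its global phase, at the same order of cost as a single parameter.
\end{abstract}

\maketitle

\section{Introduction}

Artificial neural networks compose inner products with nonlinear functions \cite{mp,rosenblatt}.
Quantum evolution is linear, so every quantum version of them has to pay for the nonlinearity \cite{quest}.
Ref.~\cite{cao} does so with repeat-until-success circuits;
Refs.~\cite{shao,allcock} estimate inner products and then compute the activation;
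Refs.~\cite{rr,rattew} apply polynomials to amplitudes, which gives polylogarithmic dependence on the error for suitable smooth activations.

Zhao \emph{et al.} \cite{zhao} proposed a network whose inputs, weights and outputs are all quantum states, and realized it by swap test and phase estimation.
Their main result, Theorem~2 of Ref.~\cite{zhao}, concerns $K$ layers of width at most $p$.
It guarantees error $\epsilon$ with probability $1-\sigma$ if each phase estimation uses $t$ qubits, where
\begin{equation}\label{old}
m=\Big\lceil\log_2\Big[\pi\big(2\pi^2p^2/\epsilon\big)^{2^{K-1}}\Big]\Big\rceil+1,\qquad t=m+\lceil\log_2(2+Kp/\sigma)\rceil .
\end{equation}
The input is then queried more than $2^t$ times, which is doubly exponential in the depth.
Other swap-test networks have been studied since \cite{liwang,pastorello,nagies}, but we know of no improvement of Eq.~\eqref{old} and no lower bound for this model.

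We give matching upper and lower bounds for every architecture.
In particular, suppose that there are $K-1$ hidden layers of width $p\ge\max\{3,K\}$ and one output neuron.
For all $\epsilon$ below an absolute constant, the optimal numbers of queries are
\begin{equation}\label{headline}
\Theta\Big(\frac{(p/2)^{K-1}}{\epsilon}\log\frac1\sigma\Big)\ \text{ to estimate the output},\qquad
\Theta\Big(\frac{(p/2)^{K-1}}{\epsilon}\Big)\ \text{ to prepare it}.
\end{equation}
The second bound shows that no method achieves polylogarithmic dependence on $1/\epsilon$ for this network.

Our starting point is that a layer is Lipschitz as a function of its input state, although the activation is only H\"older continuous.
This removes the double exponential but does not give the optimum.
To learn a first layer of width $p$ to error $\delta$, the Lipschitz bound asks for $2p$ angles to precision $\delta/p$.
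Estimating them one by one, by amplitude estimation \cite{bhmt,wang}, costs order $p^2/\delta$.
Methods for many observables \cite{huggins,acgn} reduce this to $\tilde O(p^{3/2}/\delta)$, but only away from the singular points of the activation, since they control inner products and not angles.
We reach $O(p/\delta)$ on all inputs by measuring and removing two errors that are shared by all neurons: a bias in the squared distances, and the global phase.

Several ingredients are standard.
Our tomography subroutine combines interference with a reference state \cite{kp,acgn} and refinement with geometrically decreasing failure probabilities \cite{higgins,hkot}.
The lower bounds use the polynomial method \cite{beals}, following the ideas behind the optimality of phase estimation \cite{mande} and Bernstein's theorem on approximating $|x|$ \cite{bernstein}.

Section~\ref{sec:tools} fixes the model and the subroutines.
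Section~\ref{sec:layer} treats one layer, Section~\ref{sec:net} treats the network, and Section~\ref{sec:end} concludes.
The longer proofs are in Appendices \ref{app:layer}--\ref{app:lower}.

\textbf{Notation.}
We omit kets on vectors when no confusion arises.
For unit vectors, $D(x,y)=\arccos\Re\ip xy$ is the distance on the sphere, so that $\|x-y\|\le D(x,y)\le\frac\pi2\|x-y\|$.
We write $|\mathbf 1\rangle=|1\cdots1\rangle$, $R_Y(u)=e^{-iuY/2}$ and $R_Z(v)=e^{-ivZ/2}$.
Constants in $O$, $\Omega$ and $\Theta$ are absolute unless stated otherwise.

\section{Swap test and related subroutines}\label{sec:tools}

The input is an arbitrary $n$-qubit state $|x\rangle=U_x|0\rangle$.
A \emph{query} is one use of controlled-$U_x$ or its inverse, as in Ref.~\cite{zhao}.
This access is sensitive to the global phase of $x$, and so is the neuron.
The weights are known classically, as they are after training.

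A unitary \emph{encodes} $b\in\C^d$ if it maps $|0\rangle$ to $|0\rangle|b\rangle+|\bot\rangle$, where $|\bot\rangle$ has no component with the first register in $|0\rangle$.
We use three known facts, for $0<\eta\le1$. The first two hold with failure probability at most $1/200$.

\begin{itemize}
\item \emph{Swap test} \cite{shao,zhao}. For a known unit vector $y$, $O(1/\eta)$ queries give $\Re\ip xy$ and $\Im\ip xy$ to within $\eta$.
\item \emph{Amplitude estimation} \cite{bhmt}. If $A$ encodes $b$ and $\|b\|=\sin\theta$, then $O(1/\eta)$ controlled calls of $A^{\pm1}$ give $\theta\in[0,\pi/2]$ to within $\eta$.
\item \emph{Amplitude amplification} \cite{bhmt}. For odd $M$, $M$ calls of $A^{\pm1}$ give a unitary that encodes $(\sin M\theta/\sin\theta)\,b$.
\end{itemize}

We also need the usual ways of boosting an estimator \cite{higgins,hkot}.

\begin{lemma}\label{lem:boost}
(1) If an estimator of a vector has error at most $\delta$ with probability $2/3$, then $O(\log(2/\sigma))$ runs give error at most $3\delta$ with probability $1-\sigma$.

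(2) Suppose that for every $\delta>0$ a unit vector can be estimated by a unit vector, to error $\delta$ with probability $2/3$, at cost $B/\delta$. Then mean error $\delta$ can be reached at cost $O(B/\delta)$.
\end{lemma}

\begin{proof}
(1) With probability $1-\sigma$, more than half of the runs succeed. Return a result that is within $2\delta$ of more than half of the results.

(2) Assume $\delta\le1$ and put $J=\lceil\log_2(1/\delta)\rceil$.
For $l=0,\dots,J$, use (1) to get $z_l$ with error at most $2^l\delta$ and failure probability at most $4^{-l}$.
The total cost is $\sum_lO((l+1)2^{-l}B/\delta)=O(B/\delta)$.
Return the first $z_l$ such that $\|z_l-z_k\|\le2^{k+1}\delta$ for all $k>l$.
If runs $l,\dots,J$ succeed, the returned vector has error at most $3\cdot2^l\delta$.
This fails with probability at most $\frac43 4^{-l}$, and the error never exceeds $2$.
The mean error is therefore $O(\delta)$, and we rescale $\delta$.
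\end{proof}

\section{Construction of a layer of quantum neurons}\label{sec:layer}

\subsection{Definition and sensitivity}

\begin{definition}[Ref.~\cite{zhao}]
Let $g(u,v)=R_Z(v)R_Y(u)|0\rangle$. The neuron with weight $w$, a product state, maps $x$ to $g(u,v)$, where
\begin{equation}\label{angles}
u=\arccos(-\Re\ip xw)=D(x,-w),\qquad v=\arcsin\Im\ip xw=D(x,iw)-\pi/2 .
\end{equation}
A layer with weights $w_1,\dots,w_p$ maps $x$ to $z=\bigotimes_{j}g(u_j,v_j)$.
\end{definition}

Since $|\ip xw|\le1$, we always have $|\cos u|\le\cos v$.
Put $g^\perp=R_Z(v)R_Y(u)|1\rangle$. Along any curve of angles,
\begin{equation}\label{dg}
\dot g=i\alpha g+\beta g^\perp,\qquad \alpha=-\tfrac12\dot v\cos u,\qquad \beta=\tfrac12(\dot u+i\dot v\sin u).
\end{equation}
For a layer the phase velocities add, while the other components are mutually orthogonal:
\begin{equation}\label{dz}
\|\dot z\|^2=\Big(\sum_j\alpha_j\Big)^2+\sum_j|\beta_j|^2 .
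\end{equation}

\begin{lemma}\label{lem:lip}
Let $\lambda(p)=\sqrt{p(p+1)}/2$.
If every angle of a layer changes by at most $\eta$, its output moves by at most $\lambda(p)\eta$ in $D$, and by at most $\sqrt{p/2}\,\eta$ in trace distance.
Hence a layer is $\lambda(p)$-Lipschitz in $D$. This constant is sharp.
\end{lemma}

\begin{proof}
Interpolate the angles linearly in unit time.
By Eq.~\eqref{dg}, $|\alpha_j|\le\eta/2$ and $\alpha_j^2+|\beta_j|^2\le\eta^2/2$.
So Eq.~\eqref{dz} is at most $p\eta^2/2+p(p-1)\eta^2/4=\lambda(p)^2\eta^2$.
In trace distance the speed is $(\sum_j|\beta_j|^2)^{1/2}\le\sqrt{p/2}\,\eta$.
The angles \eqref{angles} are distances to fixed points, up to a constant, so they are $1$-Lipschitz in $x$.

For sharpness, take all $w_j=|\mathbf 1\rangle$ and $x=e^{i\varphi}|\mathbf 1\rangle$ with $0<\varphi<\pi/2$.
Then $u_j=\pi-\varphi$ and $v_j=-\varphi$, so
\begin{equation}\label{extremal}
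\Big|\sum_j\alpha_j\Big|\to\frac p2,\qquad|\beta_j|\to\frac12\qquad(\varphi\to0).
\end{equation}
Thus $\|\dot z\|\to\lambda(p)$.
\end{proof}

Lemma~\ref{lem:lip} already improves the analysis of the original circuit.
When its phase estimations succeed, each angle is within $\pi/2^{m-1}$ of the correct angle for the state that the neuron receives \cite{zhao}.
The error after layer $k$ thus obeys $e_k\le\lambda(p)(e_{k-1}+\pi/2^{m-1})$.
For $p\ge2$, it therefore suffices to take $m=\lceil\log_2(\pi K\lambda(p)^K/\epsilon)\rceil+1$ in Eq.~\eqref{old}.
The optimal cost needs a different algorithm.

\subsection{Realization of the output state}

Let $d$ be the power of two with $p\le d<2p$.
Fix an orthonormal basis of the span of the weights.
Let $\xi\in\C^d$ and $\omega_j\in\C^d$ be the coordinates of the projection of $x$ and of $w_j$, padded with zeros.
Put $\nu=\sqrt{1-\|\xi\|^2}$.
One query encodes $\xi$.
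By a linear combination of two unitaries, one query also encodes $(\xi-c)/3$ for any known $c$ with $\|c\|\le2$.
The procedure has three steps.

{\bf Step 1. Coordinates.}
Find $\tilde\xi$ whose error $e=\tilde\xi-\xi$ has root mean square $O(\delta/\sqrt d)$ in every fixed direction (Lemma~\ref{lem:tomo}).

{\bf Step 2. Angles.}
Use amplitude estimation to find $\hat\rho$ and $\hat\nu$ within $\tau=\delta/d$ of $\rho=\|e\|$ and $\nu$.
For each of the $4p$ vectors $\omega\in\{\pm\omega_j,\pm i\omega_j\}$, let $\ell_\omega$ be the Euclidean distance from $x$ to the corresponding state $\pm w_j$ or $\pm iw_j$.
Estimate it by
\begin{equation}\label{debias}
\hat\ell_\omega=\Big(\max\big\{0,\ \|\tilde\xi-\omega\|^2-\hat\rho^2+\hat\nu^2\big\}\Big)^{1/2}.
\end{equation}
Then set $\hat u_j=2\arg(\hat\ell_{\omega_j}+i\hat\ell_{-\omega_j})$ and $\hat v_j=2\arg(\hat\ell_{-i\omega_j}+i\hat\ell_{i\omega_j})-\pi/2$, with $\arg0=0$.

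Subtracting $\hat\rho^2$ matters when many weights lie close to $x$. Without it, each of their distances could be wrong by order $\delta$.

{\bf Step 3. Global phase.}
Choose $\kappa_j\in[-1,1]$ so that $\kappa_j\cos\hat v_j$ is as close as possible to $\cos\hat u_j$.
Put $y=\sum_j\kappa_jw_j$ and
\begin{equation}\label{Phi}
\Phi=-\frac12\Big(\Im\ip xy-\sum_j\kappa_j\sin\hat v_j\Big).
\end{equation}
Find $\hat\Phi$ within $\delta$ of $\Phi$ by a swap test with $y/\|y\|$ at precision $\delta/p$; no test is needed if $y=0$.
Return $\tilde z=e^{i\hat\Phi}\bigotimes_jg(\hat u_j,\hat v_j)$.

\begin{theorem}\label{thm:layer}
Let $z$ be the output of a layer of width $p$, and let $\delta>0$ and $0<\sigma\le1/3$.
With $O(p\log(1/\sigma)/\delta)$ queries one obtains a classical description of a product state $\tilde z$ with $\|\tilde z-z\|\le\delta$, with probability at least $1-\sigma$.
With $O(p/\delta)$ queries one achieves $\E\|\tilde z-z\|\le\delta$.
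\end{theorem}

The proof is in Appendix~\ref{app:layer}.
The first bound is optimal, by the case $K=1$ of Theorem~\ref{thm:uniform} below.
The hard instance there has just one unknown parameter.

The procedure is also efficient in gates.
The span $V_k$ of the first $k$ tensor factors of the weights has dimension at most $p$, and $V_k\subset V_{k-1}\otimes\C^2$.
So $\xi$ can be extracted qubit by qubit, using $n$ unitaries on $\log_2d+1$ qubits, as for matrix product states \cite{schon}.
The overhead is $O(np^2)$ one- and two-qubit gates per query.

\section{Optimal cost of the quantum neural network}\label{sec:net}

A network $F$ with widths $p_1,\dots,p_K$ is a composition of $K$ layers. We write $s=p_K$ for the number of output neurons.
We consider two tasks, each in the worst case over $n$, the weights and $U_x$.

\begin{itemize}
\item $\Qe(\epsilon,\sigma)$ is the number of queries needed to return a description of a unit vector within Euclidean distance $\epsilon$ of $F(x)$, with probability at least $1-\sigma$.
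\item $\Qp(\epsilon)$ is the number of queries needed to output a quantum state within trace distance $\epsilon$ of $F(x)$.
\end{itemize}

The guarantee of Ref.~\cite{zhao} lies between these two tasks.
It is met by preparing the estimated state.
Conversely, any procedure that meets it prepares $F(x)$ to trace distance $\epsilon+\sigma$.

\begin{definition}
The sensitivity $S(p_1,\dots,p_K)$ is the supremum, over $n$ and the weights, of the Lipschitz constant of $F$ in the metric $D$. For zero layers we set $S=1$.
\end{definition}

Call an input \emph{regular} for $F$ if no neuron has its inner product in $\{\pm1,\pm i\}$.
Then $F$ is smooth near that input.

\begin{lemma}\label{lem:S}
For all widths, the following hold.

(1) $\prod_{k}p_k/2\le S(p_1,\dots,p_K)\le\prod_k\lambda(p_k)$.

(2) $p_1S(p_2,\dots,p_K)\le2\sqrt2\,S(p_1,\dots,p_K)$.

(3) For every $n$, there is a network for which $|\mathbf 1\rangle$ is regular and $\|\frac{d}{d\varphi}F(e^{i\varphi}|\mathbf 1\rangle)\|\ge S(p_1,\dots,p_K)/2$ at $\varphi=0$.
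\end{lemma}

The proof is in Appendix~\ref{app:S}.
The two sides of (1) differ by a factor of at most $\exp(\sum_k1/(2p_k))$.
We can now state the main result.

\begin{theorem}\label{thm:main}
For all widths, $0<\epsilon<1$ and $0<\sigma\le1/3$,
\begin{equation}
\Qe(\epsilon,\sigma)=O\Big(\frac{S(p_1,\dots,p_K)}{\epsilon}\log\frac1\sigma\Big),\qquad
\Qp(\epsilon)=O\Big(\frac{\sqrt s\,S(p_1,\dots,p_{K-1})}{\epsilon}\Big),
\end{equation}
where the second bound assumes $K\ge2$.
For every choice of widths there is an $\epsilon_1>0$ such that, for $\epsilon\le\epsilon_1$, both bounds hold with $\Theta$ in place of $O$.
The implied constants do not depend on the widths or the depth.
\end{theorem}

\begin{proof}[Proof of the upper bounds]
Apply Theorem~\ref{thm:layer} to the first layer, and evaluate the remaining layers classically on $\tilde z$.
All states involved are product states, so this takes $O(\sum_{k\ge2}p_{k-1}p_k)$ arithmetic operations.

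For estimation, take $\delta=2\epsilon/(\pi S(p_2,\dots,p_K))$. The final error is then at most $\epsilon$.

For preparation, use the mean-error version and prepare the computed output.
By Lemma~\ref{lem:lip} and convexity, the trace distance is at most $\sqrt{s/2}\,S(p_2,\dots,p_{K-1})\,\pi\delta/2$. Choose $\delta$ to make this equal to $\epsilon$.

In both cases Lemma~\ref{lem:S}(2) absorbs the factor $p_1$ in the cost.
\end{proof}

The threshold $\epsilon_1$ depends on the architecture.
The next theorem shows that the exponential cost appears already at constant error.

\begin{theorem}\label{thm:uniform}
There is an absolute constant $\epsilon_0>0$ such that, if $p_1,\dots,p_{K-1}\ge3$, $\epsilon\le\epsilon_0$ and $\sigma\le1/3$, then
\begin{equation}
\Qe(\epsilon,\sigma)=\Omega\Big(\frac{\log(1/\sigma)}{\epsilon}\prod_{k\le K}\frac{p_k}2\Big),\qquad
\Qp(\epsilon)=\Omega\Big(\frac{\sqrt s}{\epsilon}\prod_{k<K}\frac{p_k}2\Big).
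\end{equation}
These bounds hold for every $n\ge1$, for the network whose weights all equal $|\mathbf 1\rangle$.
\end{theorem}

All lower bounds are proved in Appendix~\ref{app:lower}.
Together with Lemma~\ref{lem:S}(1), the two theorems give Eq.~\eqref{headline}.

\begin{exmp}
The checkerboard classifier of Ref.~\cite{zhao} has widths $(8,8,1)$.
For this architecture, Eq.~\eqref{old} prescribes more than $(128\pi^2/\epsilon)^4/\sigma$ queries.
Lemma~\ref{lem:S} gives $8\le S\le9\sqrt2$, and the optimal cost of estimation is $\Theta(\log(1/\sigma)/\epsilon)$.
\end{exmp}

\section{Conclusions}\label{sec:end}

The query complexity of the swap-test network is determined, up to absolute constants, by its sensitivity.
The cost is linear in $1/\epsilon$, and a hidden layer of width $p$ contributes a factor of about $p/2$.
This factor comes from the global phases of the neurons, which add up and are seen by the next layer.

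Ref.~\cite{zhao} suggested allowing entangled weights.
Lemma~\ref{lem:lip} and the query bounds of Theorem~\ref{thm:layer} do not use the product form.
So $O(\epsilon^{-1}\log(1/\sigma)\prod_k\lambda(p_k))$ queries still suffice for estimation, although the other costs may grow, and Theorem~\ref{thm:uniform} still applies.

Our algorithm uses intermediate measurements and classical arithmetic, which the original circuit avoids, and its constants are not optimized.
The lower bounds apply to all algorithms, including fully coherent ones.
The exact growth rate of $S$ with depth at a fixed width $p$, which lies in $[p/2,\,p/2+1/4)$, remains open.

\appendix

\section{The proof of Theorem \ref{thm:layer}}\label{app:layer}

\begin{lemma}\label{lem:sample}
One controlled call of a unitary that encodes $b\in\C^d$ gives a random vector $\hat b$ with $\E\hat b=b$ and $\E|\ip y{\hat b}|^2\le8\|y\|^2$ for every $y$.
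\end{lemma}

\begin{proof}
Let $W$ be a diagonal matrix of independent random signs, followed by the Hadamard transform.
Put $b'=Wb$ and $y'=Wy$, and draw $\zeta$ uniformly from $\{1,i\}$.
Start a control qubit in $|+\rangle$.
On one branch encode $b'$, and on the other prepare $\zeta|0\rangle\sum_j|j\rangle/\sqrt d$.
Measure the control in the basis $|\pm\rangle$ and the rest in the computational basis.

The outcome $(\pm,0,j)$ has probability $|b'_j\pm\zeta/\sqrt d|^2/4$.
On this outcome return $\hat b=\pm2\zeta\sqrt d\,W^\dagger|j\rangle$, and on all others return $0$.
Given $W$ and $\zeta$, the $j$-th entry of $W\hat b$ has mean $2\zeta\Re(\bar\zeta b'_j)$.
Averaging over $\zeta$ gives $b'_j$, so $\E\hat b=b$. Moreover,
\[
\E|\ip y{\hat b}|^2=2\sum_j\E\big[|y'_j|^2(d|b'_j|^2+1)\big].
\]
Random signs give $\E|y'_j|^4\le3\|y\|^4/d^2$ and $\E|b'_j|^4\le3/d^2$.
By the Cauchy--Schwarz inequality, the right side is at most $2(3+1)\|y\|^2$.
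\end{proof}

\begin{lemma}\label{lem:tomo}
For $0<\delta\le1$, $O(d/\delta)$ queries give a vector $\tilde\xi$ with the following property.
Conditioned on an event of probability at least $0.99$, we have $\E|\ip y{\tilde\xi-\xi}|^2\le740\,\delta^2\|y\|^2/d$ for every fixed $y$.
\end{lemma}

\begin{proof}
Suppose that we know $c$ with $\|c\|\le1$ such that $r=\xi-c$ satisfies $\|r\|\le R\le1$.
Put $\theta=\arcsin(\|r\|/3)\le0.35R$, and choose an odd $M\in[1/(3R),1/R]$.
Amplitude amplification encodes $M\gamma r/3$, where
\[
\gamma=\gamma(\theta)=\frac{\sin M\theta}{M\sin\theta}=\frac1M\sum_{k=0}^{M-1}\cos\big((M-1-2k)\theta\big).
\]
The sum shows that $15/16\le\gamma\le1$, and that the function $\gamma(\cdot)$ is $M$-Lipschitz.
Average $N$ samples from Lemma~\ref{lem:sample} and multiply by $3/M$.
With at most $N/R$ queries, this gives $\hat r$ such that
\begin{equation}\label{refine}
\E\hat r=\gamma r,\qquad\E|\ip y{\hat r-\gamma r}|^2\le648R^2\|y\|^2/N .
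\end{equation}
For a suitable $N=O(d)$, Markov's inequality gives $\|\hat r-\gamma r\|\le R/16$ with probability $2/3$.
In that case $\|c+\hat r-\xi\|\le R/8$.
Apply Lemma~\ref{lem:boost}(1) and project onto the unit ball.
This replaces $R$ by $R/2$, with failure probability $\sigma'$, at cost $O(d\log(2/\sigma')/R)$.

Start from $c=0$ and put $J=\lceil\log_2(1/\delta)\rceil$.
For $l=0,\dots,J-1$, perform this step with $R=2^{-l}$ and $\sigma'=2^{l-J}/200$.
The total cost is $\sum_lO(d\,2^l(J-l))=O(d/\delta)$.
With probability at least $1-1/200$, we end with $\|\xi-c\|\le\delta$.

Now take $R=\delta$, and find $\hat\theta$ within $\delta/\sqrt d$ of $\theta$ by amplitude estimation.
Then $\hat\gamma=\max\{\gamma(\hat\theta),15/16\}$ satisfies $|\hat\gamma-\gamma|\le1/\sqrt d$.
The event in the lemma is that everything so far has succeeded.
Draw a fresh $\hat r$ with $N=d$ and return $\tilde\xi=c+\hat r/\hat\gamma$. Its error is
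\[
\tilde\xi-\xi=\big[(\hat r-\gamma r)+(\gamma-\hat\gamma)r\big]/\hat\gamma .
\]
Given $c$ and $\hat\gamma$, the first term in the bracket has mean zero and the second is fixed.
By Eq.~\eqref{refine}, the mean square in direction $y$ is at most $(16/15)^2(648+1)\delta^2\|y\|^2/d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:layer}]
We show that, for $\delta\le1/200$, Steps 1--3 give error $O(\delta)$ with probability at least $2/3$.
Each step costs $O(p/\delta)$ queries.
The theorem then follows by rescaling $\delta$ and applying Lemma~\ref{lem:boost}. No query is needed when $\delta\ge2$.

\emph{Distances.}
Let $y_\omega$ be the unit vector along $\xi-\omega$, or $0$ if $\xi=\omega$.
These vectors do not depend on the random choices.
By Lemma~\ref{lem:tomo} and Markov's inequality, with probability at least $0.89$,
\begin{equation}\label{markov}
\rho^2+\sum_\omega|\ip e{y_\omega}|^2\le37000\,\delta^2 .
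\end{equation}
In particular $\|\tilde\xi\|\le2$, so Step 2 can be performed; if $\|\tilde\xi\|>2$ we return an arbitrary state.
Assume Eq.~\eqref{markov} and the success of the remaining estimations. All this holds with probability above $2/3$.

We have $\ell_\omega^2=\|\xi-\omega\|^2+\nu^2$.
Therefore the expression inside the maximum in Eq.~\eqref{debias} equals
\[
\ell_\omega^2+2\Re\ip e{\xi-\omega}+(\hat\nu^2-\nu^2)+(\rho^2-\hat\rho^2).
\]
Both $\|\xi-\omega\|$ and $\nu$ are at most $\ell_\omega$. Hence
\[
|\hat\ell_\omega^2-\ell_\omega^2|\le a\ell_\omega+b,\qquad a=2|\ip e{y_\omega}|+2\tau,\qquad b=2\rho\tau+2\tau^2 .
\]
Put $h=|\hat\ell_\omega-\ell_\omega|$.
If $h>0$, divide by $\hat\ell_\omega+\ell_\omega\ge\max\{\ell_\omega,h\}$ to get $h\le a+b/h$.
So $h\le a+\sqrt b$ in all cases.
Summing over the $4p$ vectors and using $\tau\le\delta/p$ and Eq.~\eqref{markov}, we obtain
\begin{equation}\label{sumdist}
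\sum_\omega(\hat\ell_\omega-\ell_\omega)^2\le16\sum_\omega|\ip e{y_\omega}|^2+4p(20\tau^2+4\rho\tau)=O(\delta^2).
\end{equation}

\emph{Angles.}
By Eq.~\eqref{angles}, $\ell_{\omega_j}+i\ell_{-\omega_j}=2e^{iu_j/2}$ and $\ell_{-i\omega_j}+i\ell_{i\omega_j}=2e^{i(v_j+\pi/2)/2}$.
If a point of modulus $2$ in the first quadrant moves by $h$ within that quadrant, its argument changes by at most $\pi h/4$.
Put $\Delta_j^2=(u_j-\hat u_j)^2+(v_j-\hat v_j)^2$.
Then Eq.~\eqref{sumdist} gives $\sum_j\Delta_j^2=O(\delta^2)$.

\emph{Phase.}
Write $g_j=g(u_j,v_j)$ and $\hat g_j=g(\hat u_j,\hat v_j)$.
Along the segment between the two pairs of angles, the second derivative of $g$ has norm at most $\Delta_j^2/2$.
By Eq.~\eqref{dg} and Taylor's theorem,
\[
\Big|\ip{\hat g_j}{g_j}-1+\tfrac i2(v_j-\hat v_j)\cos\hat u_j\Big|\le\Delta_j^2/4 .
\]
Since $|\cos u_j|\le\cos v_j$, the choice of $\kappa_j$ gives $|\cos\hat u_j-\kappa_j\cos\hat v_j|\le\sqrt2\,\Delta_j$.
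Also $|\sin v_j-\sin\hat v_j-(v_j-\hat v_j)\cos\hat v_j|\le\Delta_j^2/2$.
Thus $\phi_j=-\frac12\kappa_j(\sin v_j-\sin\hat v_j)$ is within $\Delta_j^2$ of $-\frac12(v_j-\hat v_j)\cos\hat u_j$.
As $|\phi_j|\le\Delta_j/2$, we get
\[
|\ip{\hat g_j}{g_j}-e^{i\phi_j}|\le\big(\tfrac14+1+\tfrac18\big)\Delta_j^2\le2\Delta_j^2 .
\]
Now $\sum_j\phi_j=\Phi$ by Eq.~\eqref{Phi}, and all the factors have modulus at most $1$.
For $\hat z=\bigotimes_j\hat g_j$, it follows that $|\ip{\hat z}z-e^{i\Phi}|\le2\sum_j\Delta_j^2$. Hence
\[
\|z-e^{i\Phi}\hat z\|^2=2-2\Re\big(e^{-i\Phi}\ip{\hat z}z\big)\le4\sum_j\Delta_j^2=O(\delta^2).
\]
Finally $\|y\|\le p$, so Step 3 does give $|\hat\Phi-\Phi|\le\delta$.
Therefore $\|z-\tilde z\|=O(\delta)$.
\end{proof}

\section{The proof of Lemma \ref{lem:S}}\label{app:S}

\begin{proof}
The upper bound in (1) follows from Lemma~\ref{lem:lip}.

We first show that $S$ is the supremum of $\|dF_x(\dot x)\|$ over networks, regular inputs $x$ and unit tangent vectors $\dot x$.
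That supremum is clearly at most $S$.
For the converse, move $x$ along a geodesic, so that the state of each layer traces a Lipschitz curve.
At a non-regular time, the input of some layer takes one of finitely many values $\pm w,\pm iw$.
A Lipschitz curve has zero derivative at almost every time at which it takes a given value.
The later layers are Lipschitz, so the output has zero derivative at almost every non-regular time.
Integrating the speed of the output proves the claim.

Let $S^\circ$ be the same supremum restricted to $\dot x=ix$.
The curve $F(e^{i\varphi}x)$ depends on $x$ and the first weights only through the numbers $\ip x{w_j}$.
For any fixed product input, product weights realize all values of these numbers in the unit disc.
So $S^\circ$ does not change if we fix $n$ and take $x=|\mathbf 1\rangle$.

Put $p=p_1$. For real $\alpha,\beta_1,\dots,\beta_p$, consider the tangent vector
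\[
i\alpha|\mathbf 1\rangle+\sum_j\beta_jX_j|\mathbf 1\rangle
\]
at the $p$-qubit state $|\mathbf 1\rangle$.
Let $G(\alpha,\beta_1,\dots,\beta_p)$ be the supremum of the norm of its image under the derivative of layers $2,\dots,K$, over all weights for which $|\mathbf 1\rangle$ is regular.
This is a finite supremum of seminorms, and so is a seminorm.

A tensor product of single-qubit unitaries preserves the set of product weights.
This has two consequences.
First, for a first-layer output with velocities \eqref{dg}, the corresponding supremum is $G(\sum_j\alpha_j,|\beta_1|,\dots,|\beta_p|)$.
Second, $G$ is even in each $\beta_j$, and being a seminorm it is then even in $\alpha$ too.
By convexity, $G$ is nondecreasing in the modulus of each argument.

A unit tangent vector $\dot x$ produces $|\sum_j\alpha_j|\le p/2$ and $|\beta_j|\le1/\sqrt2$.
On the other hand, the regular first layers in Eq.~\eqref{extremal} have $\dot x=ix$.
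Using the continuity of $G$, we get
\[
S\le G\big(\tfrac p2,\tfrac1{\sqrt2},\dots,\tfrac1{\sqrt2}\big)\le\sqrt2\,G\big(\tfrac p2,\tfrac12,\dots,\tfrac12\big)\le\sqrt2\,S^\circ .
\]
This proves (3). Furthermore,
\[
S^\circ(p_1,\dots,p_K)\ge G\big(\tfrac p2,\tfrac12,\dots,\tfrac12\big)\ge\tfrac p2\,G(1,0,\dots,0)=\tfrac{p_1}2\,S^\circ(p_2,\dots,p_K).
\]
Iterating gives the lower bound in (1).
Combining the last inequality with $S/\sqrt2\le S^\circ\le S$ gives (2).
\end{proof}

\section{The details of the lower bounds}\label{app:lower}

We use the inputs $x_\varphi=e^{i\varphi}|\mathbf 1\rangle$, prepared by $U_\varphi=e^{i\varphi}X^{\otimes n}$.
The matrix entries of a query are linear combinations of $1$ and $e^{\pm i\varphi}$.
After $T$ queries, every probability and every expectation value is therefore a real trigonometric polynomial in $\varphi$ of degree at most $2T$.

\begin{lemma}\label{lem:poly}
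(1) Suppose that $\|F(x_\varphi)-F(x_0)\|>2\epsilon$ for all $\varphi\in[\varphi_0,2\varphi_0]$, where $\varphi_0>0$.
Then estimation with $\sigma\le1/3$ needs $\Omega(\log(1/\sigma)/\varphi_0)$ queries.

(2) Let $\Xi$ be an observable of norm at most $1$, and put $h(\varphi)=\langle F(x_\varphi)|\Xi|F(x_\varphi)\rangle$.
Suppose that $\big|h(\varphi)-L|\varphi|\big|\le A\varphi^2$ for all real $\varphi$, with $L,A>0$.
Then preparation needs $\Omega(L/\epsilon)$ queries whenever $\epsilon\le cL^2/A$, for an absolute constant $c>0$.
\end{lemma}

\begin{proof}
(1) Let $P(\varphi)$ be the probability that the estimate is within $\epsilon$ of $F(x_0)$.
Then $P(0)\ge2/3$, and $P\le\sigma$ on $[\varphi_0,2\varphi_0]$.
Put $k=1+\lfloor\log_{11}(1/(3\sigma))\rfloor$, and interpolate $P$ at the nodes $\varphi_0(1+j/k)$, $j=1,\dots,k$.
The absolute values of the Lagrange coefficients at $0$ sum to at most
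\[
\sum_{j=1}^k\frac{(2k)^{k-1}}{(j-1)!\,(k-j)!}=\frac{(4k)^{k-1}}{(k-1)!}\le(4e)^{k-1}\le11^{k-1}.
\]
Bernstein's inequality gives $|P^{(k)}|\le(2T)^k$.
So the interpolation remainder at $0$ is at most $(4T\varphi_0)^k/k!\le(4eT\varphi_0/k)^k$.
Hence $2/3\le1/3+(4eT\varphi_0/k)^k$, and $T\ge k/(12e\varphi_0)$.

(2) Let $P(\varphi)$ be the expectation of $\Xi$ in the prepared state, so that $|P-h|\le2\epsilon$.
Fix a nonzero even Schwartz function $\chi$ whose Fourier transform $\hat\chi(k)=\int\chi(t)\cos(kt)\,dt$ is nonnegative and supported in $1<|k|<2$.
Since $\int\chi=0$ and $|t|=\frac2\pi\int_0^\infty(1-\cos kt)k^{-2}dk$, we have
\[
\int|t|\chi(t)\,dt=-\frac2\pi\int_0^\infty\frac{\hat\chi(k)}{k^2}\,dk=:-c_1<0 .
\]
Put $c_2=\int t^2|\chi(t)|\,dt$ and $N=\max\{2T,\,2c_2A/(c_1L)\}$.
All frequencies of $P(t/N)$ lie in $[-1,1]$, so $\int P(t/N)\chi(t)\,dt=0$. Consequently
\[
2\epsilon\|\chi\|_1\ge\Big|\int h(t/N)\chi(t)\,dt\Big|\ge\frac{c_1L}N-\frac{c_2A}{N^2}\ge\frac{c_1L}{2N}.
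\]
Thus $N\ge c_1L/(4\epsilon\|\chi\|_1)$.
If $\epsilon\le cL^2/A$ with $c$ small enough, this exceeds the second entry of the maximum, and so $N=2T$.
\end{proof}

We apply part (2) with $\Xi=|\mathbf 1\rangle\langle\Psi|+|\Psi\rangle\langle\mathbf 1|$, where $|\Psi\rangle=s^{-1/2}\sum_jX_j|\mathbf 1\rangle$.
If all output neurons have the same angles $(u,v)$, then
\begin{equation}\label{h}
h=\sqrt s\,\sin^{2s-2}(u/2)\,\sin u\,\cos v .
\end{equation}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:main}]
For the network of Lemma~\ref{lem:S}(3), we have $\|F(x_\varphi)-F(x_0)\|\ge S\varphi/3$ for all small $\varphi>0$.
For small $\epsilon$, Lemma~\ref{lem:poly}(1) thus applies with $\varphi_0=7\epsilon/S$.

For preparation, apply Lemma~\ref{lem:S}(3) to the first $K-1$ layers.
Their output $z(\varphi)$ is smooth near $0$, where its speed is $V\ge S(p_1,\dots,p_{K-1})/2$.
Give every output neuron the weight $z(0)$, which is a product state.
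Then $\pi-u=D(z(\varphi),z(0))=V|\varphi|+O(\varphi^2)$ and $v=O(|\varphi|)$, with constants that here depend on the network.
By Eq.~\eqref{h}, $h=\sqrt s\,V|\varphi|+O(\varphi^2)$ near $0$.
Since $h$ is bounded, the same estimate holds for all real $\varphi$ with a larger constant.
Lemma~\ref{lem:poly}(2) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
Let all weights equal $|\mathbf 1\rangle$, and put $q_k=p_k/2$.
All neurons of layer $k$ have the same inner product $a_k$. We also set $a_{K+1}=\ip{F(x_\varphi)}{\mathbf 1}$.
Then
\[
a_1=e^{-i\varphi},\qquad a_{k+1}=\Big(\frac{1+\Re a_k}2\Big)^{q_k}\exp\big(-iq_k\arcsin\Im a_k\big).
\]
Changing the sign of $\varphi$ conjugates every $a_k$, so we may assume $\varphi>0$.
Write $a_k=\exp(-\mu_k+(-1)^ki\vartheta_k)$, with $\mu_1=0$ and $\vartheta_1=\varphi$. The recursion becomes
\begin{equation}\label{rec}
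\mu_{k+1}=-q_k\ln\frac{1+e^{-\mu_k}\cos\vartheta_k}2,\qquad\vartheta_{k+1}=q_k\arcsin(e^{-\mu_k}\sin\vartheta_k).
\end{equation}
There is an absolute constant $C$ such that, for $0\le\vartheta\le t\le1/2$ and $0\le\mu\le t^2$,
\begin{equation}\label{taylor}
\Big|-\ln\frac{1+e^{-\mu}\cos\vartheta}2-\frac\mu2-\frac{\vartheta^2}4\Big|\le Ct^4,\qquad0\le\vartheta-\arcsin(e^{-\mu}\sin\vartheta)\le Ct^3 .
\end{equation}
Put $t_k=\varphi\prod_{l<k}q_l$, $b_1=0$ and $b_{k+1}=(b_k/2+1/4)/q_k$.
Since $q_k\ge3/2$ for $k<K$, we have $0\le b_k\le1/4$ for $k\le K$.
Choose $t_*\in(0,1/2]$ with $2Ct_*^2\le3/4$.
We claim that if $t_K\le t_*$, then for all $k\le K$,
\begin{equation}\label{ind}
0\le1-\frac{\vartheta_k}{t_k}\le Ct_k^2,\qquad\Big|\frac{\mu_k}{t_k^2}-b_k\Big|\le2Ct_k^2 .
\end{equation}
This is clear for $k=1$.
If it holds for some $k<K$, then $0\le\vartheta_k\le t_k$ and $0\le\mu_k\le t_k^2$, so Eq.~\eqref{taylor} applies.
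At step $k+1$, the first quantity lies between $0$ and $2Ct_k^2\le Ct_{k+1}^2$.
The second is at most $(C+C/2+C)t_k^2/q_k\le2Ct_{k+1}^2$.
This proves the claim, with constants independent of the depth.

\emph{Estimation.}
Put $t=t_{K+1}$, and note that $t_K\le2t$.
One more step of Eq.~\eqref{rec} gives $\vartheta_{K+1}=t(1+O(t^2))$ and $\mu_{K+1}=O(t^2)$.
Since $F(x_0)=|\mathbf 1\rangle$, for all $t$ below an absolute constant we have
\[
\|F(x_\varphi)-F(x_0)\|\ge|a_{K+1}-1|\ge t/2 .
\]
Apply Lemma~\ref{lem:poly}(1) with $\varphi_0=5\epsilon/\prod_{k\le K}q_k$.

\emph{Preparation.}
Now put $t=t_K$. By Eq.~\eqref{ind}, the angles of the last layer satisfy
\[
\sin u=\sqrt{1-e^{-2\mu_K}\cos^2\vartheta_K}=\sqrt{1+2b_K}\;t+O(t^3),
\]
as well as $\cos v=1-O(t^2)$ and $\sin^{2s-2}(u/2)=1-O(st^2)$.
Let $L=\sqrt{(1+2b_K)s}\,\prod_{k<K}q_k$.
Equation~\eqref{h} gives $h=L|\varphi|+O(L^2\varphi^2)$ when $L|\varphi|\le t_*$.
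Outside this range the same estimate follows from $|h|\le1$.
So Lemma~\ref{lem:poly}(2) applies with $A=O(L^2)$, that is, for all $\epsilon$ below an absolute constant.
\end{proof}

\end{document}
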